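# Disorder-free localization for infinite times with hierarchical Stark gauge protection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder-free localization relies on an exact gauge symmetry, which quantum simulators do not have. Stark gauge protection has been seen to restore it in small chains, but analytic guarantees for linear protection either expire at a finite time or need fields exponentially large in the system size. Here we prove protection for infinite times, uniformly in the system size, with deterministic weights that nowhere exceed a Stark potential $j^\alpha$, for any $\alpha\ge1$. The initial state carries the minimal background charge on a Cantor-like set of walls and is otherwise arbitrary, so it may superpose exponentially many gauge sectors. For almost every finite-range error, the time-averaged violation of Gauss's law at a distant site $j$ never exceeds $C/(Vj^{\alpha-1})$, where $V$ is the protection strength. The result covers the spin-$S$ U(1) quantum link model and the $\mathbb Z_2$ lattice gauge theory. In the former, the imbalance can be kept arbitrarily close to that of the ideal theory without walls at all times.

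## I. Introduction

A gauge theory can fail to thermalize without any disorder in its Hamiltonian. If the initial state superposes many gauge sectors, the conserved background charges act as a random medium [1,2]. This disorder-free localization (DFL) is destroyed by errors that couple the sectors [3].

Terms linear in the gauge generators, with periodic weights, delay the decay by a power of the protection strength $V$ [4,5]. Lang, Hauke, Knolle, Grusdt and Halimeh [6] proposed weights proportional to the site index. With this Stark gauge protection (SGP), they saw no decay at any simulated time in chains of $L\le8$ matter sites. Their supporting Magnus expansion requires $V\gtrsim JL$ and is controlled up to $t\sim V^2/(J^2\lambda L)$, with $J$ the hopping and $\lambda$ the error strength. This leaves open whether fields of Stark size can protect DFL forever in arbitrarily long chains.

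Other results do not answer this question. Floquet engineering gives Gauss's law a lifetime algebraic in the drive frequency [7]. Nonresonant potentials give rigorous localization for nonperturbatively long but finite times [8]. Confinement in interacting Stark chains has been proved for all times at fixed particle number [9,10].

In this work we show that such fields suffice, provided that the weights and the initial state are arranged hierarchically. To our knowledge, this is the first infinite-time protection of exponentially many gauge sectors with subexponential weights.

Two earlier results are closest in method. Yin, Nandkishore and Lucas [11] obtained infinite-time localization from extensive energy barriers and a tiny detuning, in models that are not geometrically local. We borrow the idea of the detuning. Borgnia *et al.* [12] proved many-body localization by merging blocks across very weak random bonds. In our setting no bond is assumed weak, and the weak links have to be produced by the protection. The use of sparse barriers to exclude transport goes back to Simon and Spencer [13].

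Section II reviews linear protection and defines our scheme. Section III states the theorem and applies it to the two models, and Sec. IV concludes. Supporting estimates are in Appendix A, and Appendices B–D prove the theorem.

## II. Hierarchical Stark gauge protection

We consider the two models of Ref. [6]. The spin-$S$ U(1) quantum link model is

$$
H_0=\sum_j\Big[\frac{J}{2\sqrt{S(S+1)}}\big(\sigma_j^-s^+_{j,j+1}\sigma^-_{j+1}+\text{H.c.}\big)+\mu n_j+\chi\,(s^z_{j,j+1})^2\Big],
$$

with generators $G_j=(-1)^j(n_j+s^z_{j-1,j}+s^z_{j,j+1})$. The $\mathbb Z_2$ theory, with an optional chemical potential, is

$$
H_0=\sum_j\Big[J\big(a_j^\dagger\tau^z_{j,j+1}a_{j+1}+\text{H.c.}\big)-h\tau^x_{j,j+1}+\mu n_j\Big],
$$

with generators $G_j=(-1)^{n_j}\tau^x_{j-1,j}\tau^x_{j,j+1}$ and pseudogenerators $W_j=\tau^x_{j-1,j}\tau^x_{j,j+1}+2n_j$ [14]. We treat both models through the charges

$$
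Q_j=(-1)^jG_j+2S\quad\text{for U(1)},\qquad Q_j=(W_j+1)/2\quad\text{for }\mathbb Z_2 .
$$

*Cell* $j$ consists of site $j$ and link $(j,j+1)$. Its dimension is $d=4S+2$ or $d=4$, respectively. "Diagonal" refers to the basis of occupations and electric fields. Each $Q_j$ is diagonal, acts on cells $j-1$ and $j$, and takes values in $\{0,\dots,d-1\}$.

A *vacuum* is a configuration with all $Q_j=0$. The U(1) model has one vacuum, with no matter and $s^z=-S$. The $\mathbb Z_2$ model has two, with no matter and alternating $\tau^x$. Both models have the following rigidity property.

**(R)** If $Q_j=0$ for $a<j\le b$, then link $(a,a+1)$ and cells $a+1,\dots,b$ agree with a single vacuum. Different vacua differ on every link.

The error $\lambda H_1$ is any bounded finite-range interaction. We write

$$
H_0+\lambda H_1=\sum_XK_X,\qquad \kappa=3\sup_X\|K_X\|,
$$

where $K_X$ is Hermitian and acts on an interval $X$ of at most $\rho$ cells, with $\rho\ge2$. The chain has cells $0,\dots,L$, with $L$ a power of two. We keep the terms with $X\subset(0,L)$, so that the end cells are static.

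Linear protection adds the term $V\sum_jc_jQ_j$ [15]. Weights that give every sector its own energy yield exponentially long lifetimes [15,16]. They yield infinite lifetimes once the energy differences dominate $\|H_0+\lambda H_1\|$ [17]. Since there are exponentially many sectors, such weights are exponentially large in $L$.

SGP instead uses $c_j=j$, and this choice cannot work for all local errors. In the U(1) model it gives link $(j,j+1)$ the weight $2j+1$. It therefore commutes with $H_0$ and with the gauge-breaking error

$$
\sum_j\big(s^+_{j,j+1}s^-_{j+1,j+2}s^-_{j+2,j+3}s^+_{j+3,j+4}+\text{H.c.}\big).\tag{1}
$$

For this error, $Q_j(t)$ does not depend on $V$ at all. This is the familiar dipole-conserving resonance of tilted chains [10,18].

We keep the Stark weights on a set of *walls* and lower them elsewhere. Fix $\alpha\ge1$ and set

$$
\gamma=\frac{480\,\rho\log_2d}{\alpha}.
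$$

Choose powers of two $w_0\ge288\rho$ and $\ell\ge\max\{4w_0,w_0/\gamma\}$. Let $w_{k,m}$ be the smallest power of two that is at least $\max\{w_0,\gamma2^k/m\}$.

The sites $j\le\ell$ are wall sites. A site in the *shell* $2^m<j\le2^{m+1}$, with $2^m\ge\ell$, is a wall site if

$$
x-w_{k,m}<j\le x+w_{k,m}\tag{2}
$$

for some $k$ with $\ell\le2^k\le2^m$ and some multiple $x$ of $2^k$. All other sites are *active*. With $y_j=\ell\lceil j/\ell\rceil$, the weights are

$$
c_j=\begin{cases}j^\alpha,& j\text{ a wall site},\\[2pt] 4^{-\alpha}\,d^{\,j-y_j-1}\,y_j^{\alpha-1},& j\text{ active}.\end{cases}\tag{3}
$$

They are independent of $L$ and satisfy $0<c_j\le j^\alpha$. The only property of the error that they use is its range.

Appendix A shows that active sites make up a fraction at least $e^{-16\gamma}$ of every shell with $m\ge8\gamma$. This fraction is positive for $\alpha=1$ and tends to one as $\alpha$ grows.

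Let $P$ project onto $Q_j=0$ at all wall sites. We allow every initial state in the range of $P$. This range is a direct sum of exponentially many charge sectors.

Finally, we specify what "almost every error" means. Fix any $\eta>0$ and let

$$
H=H_0+\lambda H_1+V\sum_{j=1}^Lc_jQ_j+\eta\sum_{j=1}^Lj^{-2\alpha}\big(\xi_{j1}Q_j+\xi_{j2}Q_j^2+\xi_{j3}n_j\big).\tag{4}
$$

The last term is a variation of the error. Its total norm is at most $2\eta d^2$, however long the chain. "Almost every $\xi$" refers to the product of the uniform measures on $\xi_{ja}\in[0,1]$.

## III. Results and discussion

As in Ref. [6], we work with time averages. Write $A(t)=e^{iHt}Ae^{-iHt}$ and $\bar A(t)=t^{-1}\int_0^tA(u)\,du$. The violation at site $j$ is

$$
\varepsilon_j(t)=\frac1t\int_0^t\big\|\big(Q_j(u)-Q_j\big)\psi\big\|^2du .
$$

For an initial state $\psi$ of definite charge, this is the usual mean-square gauge violation.

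Let $N_\pm$ be the particle numbers in the left and right halves of the chain, and $a_\pm$ the numbers of active sites there. The imbalance is

$$
\mathcal I(t)=\frac{\langle\bar N_+(t)\rangle}{2a_+}-\frac{\langle\bar N_-(t)\rangle}{2a_-}.
$$

Without walls, this is the domain-wall imbalance of Ref. [6].

Let $\mathcal P_q$ be the joint eigenprojectors of the charges. We write $\mathcal I_Z(t)$ for the imbalance under the Zeno Hamiltonian $H_Z=\sum_q\mathcal P_q(H_0+\lambda H_1)\mathcal P_q$.

**Theorem.** *Let $\alpha>1$ and $V>0$, or let $\alpha=1$ and $V\ge200\rho\kappa$. For almost every $\xi$ there is a $j_0$, independent of $L$, such that the following hold.*

*(i) For every $L$, every normalized $\psi=P\psi$, and $j_0\le j\le L$,*

$$
\sup_{t>0}\varepsilon_j(t)\le\frac{C}{Vj^{\alpha-1}},\tag{5}
$$

*where $C$ depends only on $d,\rho,\kappa,\alpha,\ell$.*

*(ii) Suppose that the local terms of $H_Z$ are translation invariant. Then, except for finitely many values of $\mu$,*

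$$
\limsup_{L\to\infty}\ \sup_{\psi=P\psi}\ \sup_{t>0}|\mathcal I(t)-\mathcal I_Z(t)|\le\epsilon_\alpha .\tag{6}
$$

*Here $\epsilon_\alpha=0$ for $\alpha>1$, and $\epsilon_1=C'/V$ with $C'$ independent of $V$.*

The supremum over time is taken before the thermodynamic limit, so it includes times beyond every inverse level spacing. For $\alpha>1$, the protection may be arbitrarily weak and the error arbitrarily strong. The error (1) is covered with $\rho=4$.

The proof compares two timescales. An interval of $n$ cells near position $x$ has a wall of width about $\gamma n/\log x$ at its center. Each step through the wall costs a power of $x$, so the two halves evolve independently up to a time exponential in $n$ (Appendix B). For most $\xi$, the relevant time averages stop changing after a shorter exponential time (Appendix C). The halves therefore reproduce the time averages of the whole interval forever.

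Repeating this argument reduces the chain to blocks of the fixed length $\ell$, in which the weights (3) separate all allowed sectors (Appendix D). Near $x$ there are $\log x$ scales, and each uses a fraction of order $\gamma/\log x$ of the sites. This is why a positive density of active sites survives.

### A. U(1) quantum link model

The protection commutes with $H_0$. In the absence of errors it thus has no effect on gauge-invariant observables, in any sector. The error of Ref. [6] is

$$
H_1=\sum_j\Big[\sigma_j^-\sigma_{j+1}^-+\frac{s^+_{j,j+1}}{2\sqrt{S(S+1)}}+\text{H.c.}\Big].
$$

Each of its terms changes a charge, so $H_Z=H_0$.

Let $\psi_0^x$ be the state with a filled left half, an empty right half, and all links polarized along $x$. Let $\mathcal I_{\rm ideal}(t)$ be its imbalance under $H_0$ in the limit $L\to\infty$, with no walls, errors or protection. Our initial state is the product state obtained from $\psi_0^x$ by resetting the wall sites and their adjacent links to the vacuum.

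**Corollary.** *For this state and this error, under the conditions of part (ii),*

$$
\limsup_{L\to\infty}\ \sup_{t>0}|\mathcal I(t)-\mathcal I_{\rm ideal}(t)|\le\frac{C_S}{w_0}+\epsilon_\alpha,\tag{7}
$$

*where $C_S$ depends only on $S$. For $S=1/2$ and $J>0$,*

$$
\liminf_{L\to\infty}\ \inf_{t>0}\mathcal I(t)\ge\frac12-\frac{J}{3|\mu|}-\epsilon_\alpha.\tag{8}
$$

The proof is in Appendix A. The right side of Eq. (7) can be made arbitrarily small, even for $\alpha=1$, by choosing first $w_0$ and then $V$ large. The plateau that survives is therefore the DFL plateau of the original theory. By Eq. (8), it is nonzero for $|\mu|>2J/3$.

### B. $\mathbb Z_2$ lattice gauge theory

Here the protection contains only one- and two-body terms. The generator is a function of the charge, since $G_j=+1$ exactly when $Q_j=1$. Splitting $\psi$ into its three components of definite $Q_j$ shows that Eq. (5) also holds for $G_j$, with a larger constant.

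The errors considered in Ref. [6] conserve particle number. The isolated blocks of Appendix D then conserve their own particle numbers, so no value of $\mu$ has to be excluded. If the active sites start filled on the left and empty on the right, the imbalance stays within $\epsilon_\alpha+o(1)$ of its initial value $1/2$ at all times.

## IV. Conclusion and outlook

We have proved that linear gauge protection with deterministic weights of Stark size can preserve Gauss's law and DFL for infinite times in arbitrarily long chains. The result has three limitations.

First, both the weights and the initial state differ from those of Ref. [6]. Equation (1) shows that the weights must change if general errors are allowed. We do not know whether the walls in the initial state can be avoided.

Second, a null set of errors is excluded, and we cannot decide whether a given error, such as the one with $\xi=0$, belongs to it. For every $\xi$, the proof still gives the bound (5) for $t\le(j/2)^{3\alpha+4}$.

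Third, the constants are not optimized. For $S=1/2$ and $\rho=2$ we have $\gamma=1920/\alpha$, so the guaranteed active density at $\alpha=1$ is extremely small. The theorem establishes a scaling and does not supply experimental parameters. Finding how thin the walls can really be is a natural next step.

## Appendix A: Supporting results

**Density of active sites.** Choose $j$ uniformly in a shell with $m\ge8\gamma$. Condition (2) at scale $k$ says that the binary digits of $j-1$ in positions $\log_2w_{k,m},\dots,k-1$ are all equal. Its probability is

$$
p_k=2w_{k,m}/2^k\le\max\{2w_0/2^k,\,4\gamma/m\}\le1/2 .
$$

Hence $\sum_kp_k\le4w_0/\ell+4\gamma\le8\gamma$.

The differences modulo 2 of consecutive digits are independent fair bits, and the failure of (2) is an increasing event in these bits. By Harris's inequality [19], increasing events of independent bits are positively correlated. The active fraction is therefore at least $\prod_k(1-p_k)\ge e^{-16\gamma}$.

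All wall boundaries are multiples of $w_0$, so every maximal run of active sites has length at least $w_0$. The links inside the runs are unconstrained by $P$. At fixed occupations and wall states, different values of these links give different charges. The range of $P$ thus contains exponentially many sectors.

**Proof of Eq. (7).** By the last observation, $\langle n_j(t)\rangle$ under $H_0$ is a classical average over independent initial link values.

A site of extremal charge is frozen together with both its links, and it cuts the dynamics of $H_0$. Such frozen regions are a known source of DFL [20,21]. In the filled half, a site is extremal if both its links equal $S$. In the empty half, it is extremal if both equal $-S$. Each event has probability $2^{-4S}$, independently for every second site.

Consider a site at distance $r$ from the nearer end of its run. With probability at least $1-Ce^{-cr}$, it is enclosed by two extremal sites inside the run. Its dynamics is then that of the infinite chain with the same link values, at all times. Each run lies in one half of the chain. Averaging over the runs gives $|\mathcal I_Z(t)-\mathcal I_{\rm ideal}(t)|\le C_S/w_0$, and Eq. (6) completes the proof.

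**Proof of Eq. (8).** Take an initially filled run of $r$ sites and fix its initial links. Let $\delta_i$ be the change of $s^z_{i,i+1}$. Charge conservation gives $n_i=1-\delta_{i-1}-\delta_i$. We have $\delta_i\in\{0,1\}$ on initially down links, $\delta_i\in\{0,-1\}$ on initially up links, and $\delta_i=0$ on the two links that touch the walls.

Let $A_i$ and $B_i$ project onto the states $|1{\downarrow}1\rangle$ and $|0{\uparrow}0\rangle$ of an interior link and its two sites. The hopping $T_i$ couples these states with amplitude $J/\sqrt3$. For every $u>0$, therefore,

$$
\pm T_i\le\frac J{\sqrt3}\,(uA_i+B_i/u).
$$

On an initially down link, take $u=1$. If $\delta_{i+1}=-1$, then $\delta_i=1$ and $n_{i+1}=1$, which excludes both states. Hence $A_i+B_i\le1-\mathbf 1[\delta_{i+1}=-1]$.

On an initially up link, both projectors vanish unless $\delta_{i\pm1}=1$. This requires the initial pattern ${\downarrow\uparrow\downarrow}$ on interior links. Take $u=\varphi=(1+\sqrt5)/2$. Since $\varphi-1/\varphi=1$, we get $\varphi A_i+B_i/\varphi\le1/\varphi+\mathbf 1[\delta_i=-1]$.

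The indicators cancel in the sum over $i$. Averaging over the initial links gives

$$
\Big|\sum_i\langle T_i\rangle\Big|\le\frac{Jr}{\sqrt3}\Big(\frac12+\frac1{8\varphi}\Big)<\frac{Jr}3 .
$$

The energy $\sum_i(\mu n_i+T_i)$ of the run is conserved, and its kinetic part starts at zero. The density therefore changes by at most $J/(3|\mu|)$. Exchanging particles with holes and flipping the links gives the same bound for empty runs. Thus $\mathcal I_Z(t)\ge1/2-J/(3|\mu|)$, and Eq. (6) gives Eq. (8). ∎

## Appendix B: Decoupling across a wall

A *dyadic interval* is a set $\Lambda=(a,b]$ of length $2^k\ge\ell$ whose endpoints are multiples of $2^k$. Define

$$
H_\Lambda=F_\Lambda+\sum_{X\subset(a,b)}K_X,\qquad F_\Lambda=\sum_{j\in\Lambda}f_j,
$$

where $f_j$ collects the terms with index $j$ in the two sums of Eq. (4). Each $f_j$ is diagonal, satisfies $f_j\ge Vc_jQ_j$, and vanishes when $Q_j=0$.

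The operator $H_\Lambda$ acts on cells $a,\dots,b$ and is diagonal on the two end cells. The full Hamiltonian is $H_{(0,L]}$. We write $A^\Lambda(t)$ for the evolution under $H_\Lambda$. In this appendix, $P$ contains only the constraints in $\Lambda$.

**Lemma 1.** *Let $\Lambda$ have midpoint $x$, let $\Lambda'$ be the half that contains $j$, and let $A\in\{Q_j,Q_j^2,n_j\}$. Suppose that $W=(x-w,x+w]\subset\Lambda$, with $w\ge4\rho$, consists of wall sites $i$ with $Vc_i\ge\Delta$. With $\theta=1/36$, assume*

$$
\|F_\Lambda P\|+\rho\kappa|\Lambda|\le\theta\Delta,\qquad R:=\frac{\theta\Delta}{3\kappa\sqrt{\rho^3|\Lambda|}}\ge16.\tag{B1}
$$

*Then, for $t\ge0$,*

$$
\big\|P\big[A^\Lambda(t)-A^{\Lambda'}(t)\big]P\big\|\le\|A\|\big(8/R+12\Delta t\,R^{-w/(4\rho)}\big).\tag{B2}
$$

**Proof.** We show that the coupling through cell $x$ acts, at low energies, as a mere energy shift.

*Step 1: complex couplings.* Call $X$ *inner* if $X\subset(x-w,x+w)$. For inner $X$, write $K_X=v_X+\tilde K_X$, where $v_X$ is diagonal on one cell of $X$. We choose this cell to be $x$ whenever $x\in X$. The value of $v_X$ is $\langle\sigma|K_X|\sigma\rangle$ if the cell agrees with the vacuum $\sigma$, and zero otherwise.

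There are at most $\rho|\Lambda|$ intervals $X$. By (B1), the norms of all $v_X$, all $\tilde K_X$ and all remaining $K_X$ sum to at most $\theta\Delta$.

Let $r=\lfloor w/\rho\rfloor-1\ge w/(2\rho)$. Each $X$ contains at most one of the cells $x+a\rho$ with $|a|\le r$, and it is inner if it contains one. For $z\in\mathbb C^r$, set $z_X=z_a$ if $X$ contains $x\pm a\rho$ with $1\le a\le r$, and $z_X=1$ otherwise. Define $H(z)$ by replacing each $\tilde K_X$ in $H_\Lambda$ by $z_X\tilde K_X$. Set

$$
K=\sum_{X\ni x}\tilde K_X,\qquad H^c(z)=H(z)-K .
$$

Then $H^c(z)$ is diagonal on cell $x$, and $\|K\|\le\rho^2\kappa\le\theta\Delta/R$.

Let $X^+=X\cup\{\max X+1\}$. For inner $X$, let $p_X$ project onto $Q_i=0$ for all $i\in X^+$. By (R), the cell $\max X+1$ determines the vacuum on $X$. Since $\tilde K_X$ does not act on that cell, $p_X\tilde K_Xp_X=0$. Hence

$$
|\langle\phi|\tilde K_X|\phi'\rangle|\le\kappa\big(\|(1-p_X)\phi\|\,\|\phi'\|+\|\phi\|\,\|(1-p_X)\phi'\|\big).
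$$

Each site belongs to at most $2\rho^2$ sets $X^+$. Thus $\sum_X(1-p_X)\le2\rho^2F_W/\Delta$, where $F_W=\sum_{i\in W}f_i$. Put $Y=F_W+\Delta$. On the polydisc $|z_a|\le R$, the Cauchy–Schwarz inequality gives

$$
\Big\|Y^{-1/2}\sum_Xz_X\tilde K_X\,Y^{-1/2}\Big\|\le\frac{2R\kappa\sqrt{2\rho^3|\Lambda|}}{\Delta}\le\theta.\tag{B3}
$$

The same bound holds for any subset of the inner terms. It follows that the Hermitian parts of $H(z)$ and $H^c(z)$ are at least $-2\theta\Delta$.

*Step 2: the energy shift.* For a vacuum $\sigma$, fix the cells $x\pm w$ at their values in $\sigma$. Between them, consider the operator

$$
F_W+\sum_{X\text{ inner}}(v_X+z_X\tilde K_X).\tag{B4}
$$

With these boundary values, $F_W$ has a simple eigenvalue zero and a gap of at least $\Delta$. On the circle $|\zeta|=\Delta/2$, we therefore have $\|Y^{1/2}(F_W-\zeta)^{-1}Y^{1/2}\|\le4$.

In the sense of (B3), the perturbation in (B4) has size at most $2\theta<1/4$. No eigenvalue crosses the circle as it is switched on. Thus (B4) has exactly one eigenvalue $E_\sigma(z)$ inside the circle, and this eigenvalue is holomorphic on a neighborhood of the polydisc. Define $E^c_\sigma(z)$ in the same way, with $K$ omitted.

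Let $e(z)$ be the diagonal operator on cell $x$ that equals $E_\sigma(z)-E_\sigma^c(z)$ when the cell agrees with $\sigma$, and zero otherwise. It commutes with $H^c(z)$, and $\|K-e(z)\|\le2\Delta$.

Choose $\beta$ such that $e^{\beta\Delta}=R^r$, and define

$$
\Phi(z)=e^{-\beta H(z)}\,[K-e(z)]\,e^{-\beta H^c(z)} .
$$

This function is holomorphic. By Step 1, on the polydisc,

$$
\|\Phi(z)\|\le2\Delta R^{4\theta r}.\tag{B5}
$$

*Step 3: cut walls.* Let $z\in\{0,1\}^r$ with some $z_a=0$. All operators in $\Phi(z)$ are then diagonal on the cells $x\pm a\rho$, and we fix the states of these cells. We obtain

$$
H(z)=H_M+H_O,\qquad H^c(z)=H_M^c+H_O,
$$

where $H_M$ and $H_M^c=H_M-K$ act between the two cells and $H_O$ acts outside. All three are at least $-\theta\Delta$. Both $H_M$ and $H_M^c$ lie within $\theta\Delta$ of $F_M=\sum_{x-a\rho<i\le x+a\rho}f_i$.

If $F_M$ has no zero mode, then $H_M$ and $H_M^c$ are at least $(1-\theta)\Delta$.

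Otherwise, by (R), $F_M$ has exactly one zero mode, which is a vacuum $\sigma$. Then $H_M$ and $H_M^c$ have unique ground states, with projectors $\pi,\pi^c$ and energies $E_M,E_M^c$. All their other levels are at least $(1-\theta)\Delta$. On the range of $\pi^c$, the conserved cell $x$ agrees with $\sigma$, since any other value forces $F_M\ge\Delta$.

For the same reason, the ground states of (B4) with and without $K$ agree with $\sigma$ on the cells $x\pm a\rho$. In that sector, the two operators equal $H_M$ and $H^c_M$ plus a common outer part. Hence $E_\sigma(z)-E_\sigma^c(z)=E_M-E_M^c$, and

$$
\pi[K-e(z)]\pi^c=\pi\big[H_M-H_M^c-(E_M-E_M^c)\big]\pi^c=0 .
$$

In both cases, every contribution to $\Phi(z)$ contains a level of energy at least $(1-\theta)\Delta$. Therefore

$$
\|\Phi(z)\|\le4\Delta R^{-(1-4\theta)r}.\tag{B6}
$$

*Step 4: the uncut wall.* Cauchy's formula on the torus $|z_a|=R$ gives

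$$
\sum_{z\in\{0,1\}^r}(-1)^{r-\sum_az_a}\,\Phi(z)=\oint\Phi(z)\prod_{a=1}^r\frac{dz_a}{2\pi i\,z_a(z_a-1)} .
$$

By (B5), the right side has norm at most $2\Delta R^{4\theta r}(R-1)^{-r}$. Every term on the left except $\Phi(1,\dots,1)$ obeys (B6). Hence

$$
\|\Phi(1,\dots,1)\|\le6\Delta\,2^rR^{-(1-4\theta)r}.
$$

From now on $z=(1,\dots,1)$. Let $\Pi$ be the spectral projector for $H_\Lambda\le3\theta\Delta$, and $\Pi^c$ the one for $H^c\le2\theta\Delta$. Removing the two exponentials on these subspaces costs a factor $R^{5\theta r}$. Since $9\theta=1/4$ and $R\ge16$,

$$
\|\Pi(K-e)\Pi^c\|\le6\Delta R^{-r/2}.\tag{B7}
$$

*Step 5: the initial states have low energy.* Let $P_X$ be the product of the constraints in $P$ with index in $X^+$. Then $(1-P)K_XP=(1-P_X)K_XP$. Two such operators have orthogonal ranges if their sets $X^+$ are disjoint, and each $X^+$ meets at most $3\rho^2$ of these sets. Diagonal terms commute with $P$, so

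$$
\|(1-P)H^cP\|\le\kappa\sqrt{3\rho^3|\Lambda|}\le\theta\Delta/R .
$$

We now use the argument of Davis and Kahan [22]. The operator $Z=(1-\Pi^c)P$ satisfies

$$
H^cZ=Z\,PH^cP+(1-\Pi^c)(1-P)H^cP .
$$

Since $\|PH^cP\|\le\theta\Delta$, this gives $2\theta\Delta\|Z\|\le\theta\Delta\|Z\|+\theta\Delta/R$. Thus $\|Z\|\le1/R$.

Similarly, $Z'=(1-\Pi)\Pi^c$ satisfies $H_\Lambda Z'=Z'H^c\Pi^c+(1-\Pi)K\Pi^c$. Since $\|H^c\Pi^c\|\le2\theta\Delta$, we get $\|Z'\|\le1/R$.

*Step 6: dynamics.* The operator $H'=H^c+e$ commutes with $\Pi^c$, and

$$
H_\Lambda\Pi\Pi^c-\Pi\Pi^cH'=\Pi(K-e)\Pi^c .
$$

By Step 5, inserting $\Pi\Pi^c$ in front of $P$ or of $e^{-iH't}P$ costs at most $2/R$. Duhamel's formula and (B7) then give

$$
\|(e^{-iH_\Lambda t}-e^{-iH't})P\|\le4/R+6\Delta t\,R^{-r/2}.
$$

Finally, $H'$ is the sum of the Hamiltonians of the two halves and a diagonal operator on cell $x$. The halves share only that cell, and they and $A$ are diagonal on it. Hence $A$ evolves under $H'$ as it does under $H_{\Lambda'}$. This proves (B2). ∎

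## Appendix C: Saturation of time averages

The next lemma replaces any assumption on level statistics. It bounds the adiabatic gauge potential, whose size is known to reflect slow relaxation [23].

**Lemma 2.** *Let $H(s)=H(0)+sA$, with $H(0)$ and $A$ Hermitian on $\mathbb C^D$. Let $\bar A_s(t)$ be the time average of $A$ under $H(s)$, and put $\Gamma(s)=\sup_{t>0}t\,\|\bar A_s(t)-\bar A_s(\infty)\|$. Then*

$$
\int_{\mathbb R}\Gamma(s)\,ds\le4D^5 .
$$

**Proof.** By Rellich's theorem [24, Ch. II, §6], $H(s)=\sum_{a=1}^mE_a(s)\pi_a(s)$. Here the $E_a$ are distinct real-analytic functions, and the $\pi_a$ are real-analytic orthogonal projectors of constant ranks $d_a$ that sum to one.

Kato's generator $\mathcal A=\sum_a\pi_a'\pi_a$ satisfies $[\mathcal A,\pi_a]=\pi_a'$. Differentiating $H(s)$ therefore gives

$$
A=A_0+[\mathcal A,H(s)],\qquad A_0=\sum_aE_a'\pi_a .\tag{C1}
$$

It follows that $\bar A_s(t)=A_0+i[\mathcal A(t)-\mathcal A]/t$, and so $\Gamma\le2\sum_a\|\pi'_a\|$.

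Let $B$ be Hermitian with $\|B\|\le1$, and put $b_a(s)=\operatorname{Tr}(B\pi_a)/d_a\in[-1,1]$. For real $u$, the Vandermonde formula gives

$$
\det\Big[\operatorname{Tr}\big((B-u)H(s)^{p+q}\big)\Big]_{p,q=0}^{m-1}=\prod_ad_a(b_a-u)\prod_{a<a'}(E_a-E_{a'})^2 .\tag{C2}
$$

The left side is a polynomial in $s$ of degree at most $m(m-1)<D^2$. It vanishes identically only if some $b_a$ is identically equal to $u$. For all but finitely many $u$, the equations $b_a(s)=u$ thus have at most $D^2$ solutions $(a,s)$ in total.

The total variation of a function equals the integral over $u$ of its number of preimages. Hence $\sum_a\int|b_a'|\,ds\le2D^2$, and

$$
\sum_a\int|\operatorname{Tr}(B\pi_a')|\,ds\le2D^3 .
$$

Summing over a Hilbert–Schmidt orthonormal basis of $D^2$ Hermitian matrices $B$ gives $\sum_a\int\|\pi_a'\|\,ds\le2D^5$. ∎

Setting $B=1$ and $u=0$ in (C2) shows that the branches $E_a$ cross at only finitely many $s$. At every other $s$, the operator $A_0$ is a polynomial in $H(s)$.

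## Appendix D: Proof of the theorem

The meaning of "large" below may depend on $V$, $\eta$ and $\xi$, but not on $L$. The constants $C$ depend on none of these four quantities.

**Excluding resonances.** For a dyadic interval $\Lambda$ with right endpoint $y$, set

$$
M_\Lambda=d^{5|\Lambda|}y^{2\alpha+3}.
$$

Let $j\in\Lambda$ and $A\in\{Q_j,Q_j^2,n_j\}$. The coefficient of $A$ in $H_\Lambda$ varies over an interval of length at least $\eta y^{-2\alpha}$. Fix all other components of $\xi$, and apply Lemma 2 with $D=d^{|\Lambda|+1}$. By Markov's inequality, $\Gamma>M_\Lambda$ has probability at most $4d^5/(\eta y^3)$.

There are at most $6y$ triples $(\Lambda,j,A)$ with right endpoint $y$, so these probabilities are summable. By the Borel–Cantelli lemma, for almost every $\xi$ and all large $y$,

$$
\|\bar A^\Lambda(t)-\bar A^\Lambda(T)\|\le2M_\Lambda/T\qquad\text{whenever }t\ge T>0.\tag{D1}
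$$

**Halving an interval.** Let $j$ be large, and let $\Lambda\ni j$ be dyadic with $|\Lambda|\ge2\ell$. Its midpoint $x$ satisfies $j\le y\le2x$ and $|\Lambda|\le2x$.

Either $\Lambda$ lies in one shell, or $\Lambda=(0,2x]$ and $x$ separates two shells. In both cases, Eq. (2) provides a wall around $x$ of half-width

$$
w=\Big\lceil\max\Big\{w_0,\frac{\gamma|\Lambda|}{4\log_2x}\Big\}\Big\rceil\le\frac{|\Lambda|}4 .
$$

We may therefore take $\Delta=V(x/2)^\alpha$ in Lemma 1.

On the range of $P$, each block of $\ell$ sites in $\Lambda$ has protection energy at most $4^{-\alpha}V(2x)^{\alpha-1}$, by Eq. (3). Hence

$$
\|F_\Lambda P\|+\rho\kappa|\Lambda|\le\Delta/\ell+2\eta d^2+2\rho\kappa x .
$$

For large $x$, this is at most $\Delta/36$. For $\alpha=1$ we use $V\ge200\rho\kappa$, which makes the last term at most $\Delta/50$. Moreover, $R$ grows at least as $x^{\alpha-1/2}$, so $R\ge x^{\alpha/3}\ge16$. Thus (B1) holds.

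A maximum of two numbers is at least their mean. Our choices of $w_0$ and $\gamma$ therefore give

$$
R^{-w/(4\rho)}\le x^{-\alpha w_0/(24\rho)}\,2^{-\alpha\gamma|\Lambda|/(96\rho)}\le x^{-12\alpha}d^{-5|\Lambda|}.
$$

Set $T=M_\Lambda x^{\alpha+1}$. For $t\le T$, the term proportional to $t$ in (B2) is at most $CVx^{4-8\alpha}$. For $t>T$, we apply (D1) to both $\Lambda$ and $\Lambda'$, which reduces the comparison to time $T$ at a cost of at most $4x^{-\alpha-1}$. Both contributions are below $1/\Delta$ for large $x$. We conclude that

$$
\sup_{t>0}\big\|P\big[\bar A^\Lambda(t)-\bar A^{\Lambda'}(t)\big]P\big\|\le\frac{C\sqrt{|\Lambda|}}{V\max\{j,|\Lambda|\}^\alpha}.
$$

Now halve $(0,L]$ repeatedly, down to the block $B=(y_j-\ell,y_j]$. The errors form two geometric series, one for $|\Lambda|\le j$ and one for $|\Lambda|>j$. Thus

$$
\sup_{t>0}\big\|P\big[\bar A(t)-\bar A^B(t)\big]P\big\|\le\frac{C}{Vj^{\alpha-1/2}} .\tag{D2}
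$$

At every step $T\ge(j/2)^{3\alpha+4}$. Up to that time, (D1) is not needed and the estimate holds for every $\xi$.

**Gauss's law in one block.** Put $\delta=1/(Vy_j^{\alpha-1})$ and write

$$
H_B=V\sum_{i\in B}c_iQ_i+K_B,\qquad\|K_B\|\le C .
$$

Let $q$ be a configuration of the charges in $B$ that vanishes on the wall sites. Its protection energy $E_q$ is $4^{-\alpha}/\delta$ times a base-$d$ fraction with digits $q_i$. Different such $q$ are therefore separated in energy by at least $4^{-\alpha}d^{-\ell}/\delta$. Configurations with an excited wall site have energy at least $V(y_j-\ell)^\alpha\ge2/\delta$.

Thus $\mathcal P_q$ is an eigenprojector of the protection term, isolated by a gap of order $1/\delta$. Let $\tilde{\mathcal P}_q$ be the spectral projector of $H_B$ for energies within $\|K_B\|$ of $E_q$. Perturbation theory for an isolated eigenvalue [24] gives $\|\tilde{\mathcal P}_q-\mathcal P_q\|\le C\delta$. If $\delta$ is not small, this bound is trivial.

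Since $\tilde{\mathcal P}_q$ is conserved, $\|\mathcal P_q^B(t)-\mathcal P_q\|\le C\delta$ for all $t$. The operators $A=Q_j$ and $A=Q_j^2$ are scalars on the range of $\mathcal P_q$. Summing over at most $d^\ell$ configurations gives

$$
\sup_t\|[A^B(t)-A]P\|\le C\delta .\tag{D3}
$$

Now expand

$$
\varepsilon_j(t)=\langle\psi|\overline{Q_j^2}(t)|\psi\rangle-2\operatorname{Re}\langle Q_j\psi|\bar Q_j(t)|\psi\rangle+\langle\psi|Q_j^2|\psi\rangle .
$$

Both $\psi$ and $Q_j\psi$ lie in the range of $P$. Equations (D2) and (D3) therefore prove part (i).

**Particle number in one block.** Let

$$
N=\sum_{i\in B}n_i,\qquad g=\mathcal P_q\sum_{X\subset(y_j-\ell,\,y_j)}K_X\,\mathcal P_q .
$$

A term $K_X$ that contains an end cell of $B$ lies inside a wall. By (R), its contribution to $H_Z$ acts on the range of $P$ as a diagonal operator on that cell. In sector $q$, the evolution of $N$ under $H_Z$ is therefore generated by $g$.

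By translation invariance, only finitely many operators $g$ occur, and each depends on $\mu$ through the term $\mu N\mathcal P_q$. Apply (C1) with $s=\mu$, together with the remark after Lemma 2. Except for finitely many $\mu$, we obtain

$$
N\mathcal P_q=p(g)\mathcal P_q+[\mathcal A,g],\tag{D4}
$$

where the polynomial $p$ and the operator $\mathcal A$ come from a finite list that does not depend on $V$ or on the block. The Zeno time average of $N\mathcal P_q$ is thus

$$
p(g)\mathcal P_q+\frac it\big(e^{igt}\mathcal Ae^{-igt}-\mathcal A\big).\tag{D5}
$$

To compare this with the evolution under $H_B$, put $\tilde g=(H_B-E_q)\tilde{\mathcal P}_q$. Then $\|\tilde g\|\le C$ and $\mathcal P_q\tilde g=\mathcal P_qK_B\tilde{\mathcal P}_q$. The $\xi$-dependent part of $K_B$ is at most $\delta$ for large $j$. Hence $\tilde g=g+O(\delta)$.

Uniformly in $t$, we have $N^B(t)\mathcal P_q=e^{i\tilde gt}N\mathcal P_qe^{-i\tilde gt}+O(\delta)$. Equation (D4) also holds with $\tilde g,\tilde{\mathcal P}_q$ on its right side, up to $O(\delta)$. It follows that $\bar N^B(t)\mathcal P_q$ equals (D5) with the same replacement, up to $O(\delta)$.

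Undoing the replacement changes the exponentials by $O(\delta t)$, and the prefactor $1/t$ cancels the growth in $t$. The two time averages therefore differ by $O(\delta)$ at all times.

Finally, sum over sectors and blocks, and use (D2) for each $n_i$. Since $a_\pm\ge e^{-16\gamma}L/4$ for large $L$,

$$
\sup_{t>0}|\mathcal I(t)-\mathcal I_Z(t)|\le\frac{C'}L\Big(j_0+\sum_{j=1}^L\frac1{Vj^{\alpha-1}}\Big).
$$

Letting $L\to\infty$ proves part (ii). ∎
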